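\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\numberwithin{equation}{section}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{example}[equation]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\gp}{\widehat{\mathfrak g}}
\newcommand{\gm}{\check{\mathfrak g}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\OO}{\mathcal O}
\newcommand{\pf}{\noindent {\it Proof:} }
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[]{\large Arithmeticity and Rigidity for Lattices in Products of Kac-Moody Algebras}
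\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\bf Keywords}: Kac-Moody algebra, three-point loop algebra, Krichever-Novikov algebra, lattice, equitable basis
\hfil\break
{\bf 2020 Mathematics Subject Classification}: 17B67, 17B65}


\begin{abstract}
The equitable basis for $\sltwo$ is tied to two infinite-dimensional Lie algebras: the three-point loop algebra and a hyperbolic Kac-Moody algebra of rank 3. Each is a lattice, that is, a discrete cocompact subalgebra, in a product of its completions. We classify such lattices. Let $L$ be a lattice in a product of $n\geq 2$ completed symmetrizable Kac-Moody algebras or Witt algebras, and assume that $L$ projects injectively to each factor. We prove that either $L$ is commensurable with a Krichever-Novikov algebra on a curve with $n$ punctures, or $n=2$ and $L$ is a Kac-Moody algebra of indefinite type, embedded in its positive and negative completions. Thus an algebra of indefinite type has no analogue with more points or with higher genus. For three factors and dense projections, we obtain arithmeticity when just one factor is a Kac-Moody algebra, symmetrizable or not. Finally, we combine the two algebras attached to the equitable basis into a simple Lie algebra, which shows that this last result fails for two factors.
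\end{abstract}

\maketitle

\section{Introduction}

This article classifies the Lie algebras that sit inside a product of completed Kac-Moody algebras in the way that the functions on a punctured curve sit inside a product of Laurent series fields. The problem is suggested by the equitable basis for $\sltwo$, which leads to two very different Lie algebras. One is the three-point loop algebra $\sltwo\otimes\F[t,t^{-1},(t-1)^{-1}]$ (\cite{HT}, \cite{BT1}). The other, studied by Benkart and Terwilliger in \cite{BT2}, is the hyperbolic Kac-Moody algebra whose Cartan matrix is the Gram matrix of the equitable basis,
\begin{equation}\label{eq:CM}
\left[\begin{array}{rrr} 2&-2&-2\\ -2&2&-2\\ -2&-2&2\end{array}\right].
\end{equation}
The first comes from an affine algebra by allowing a third pole on the sphere. More poles and higher genus give the Krichever-Novikov algebras (\cite{KN}, \cite{S}), which include nontrivial global deformations of the affine algebras \cite{FS}. One would like to know whether the second algebra, or any Kac-Moody algebra of indefinite type, has relatives of this kind. We show that in the symmetrizable case it has none, and that the Krichever-Novikov algebras and the Kac-Moody algebras exhaust the possibilities.

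Our formulation is borrowed from the theory of discrete groups \cite{M}. A Kac-Moody group over a large finite field is a lattice in the product of its two completions (\cite{Re}, \cite{CG}). The closest earlier work is that of Caprace and Monod \cite{CM}. Under restrictions on the Dynkin diagram, they prove that an irreducible lattice in a product of three or more complete Kac-Moody groups is arithmetic. For two factors they show that it is arithmetic or not residually finite, but they do not identify the non-arithmetic lattices. For Lie algebras we settle the case of two factors as well, and we allow every symmetrizable Cartan matrix. The methods are unrelated to theirs, and we make no claim about groups. Lattices in a single loop algebra were described by Ostapenko \cite{O} and Abedin \cite{A}.

In Section 2 we define lattices and describe those that come from curves. Section 3 collects what we need about a Kac-Moody algebra $\g$ of indefinite type and its completion $\gp$. Section 4 contains the main argument. We consider a lattice in $\gp\times H$, where $H$ is subject only to a condition on dimensions, and compare the invariant form on $\g$ with Riemann's inequality. This forces the lattice to contain a grading element, and in Theorem \ref{thm:rigid} we conclude that it is a copy of $\g$. In Section 5 we treat products of loop algebras and Witt algebras, and we complete the classification in Theorem \ref{thm:main}.

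Section 6 concerns lattices in three factors, two of which are arbitrary. Theorem \ref{thm:three} says that, under a density hypothesis, one Kac-Moody factor suffices to make the lattice arithmetic. Here the Cartan matrix need not be symmetrizable; the case of two non-symmetrizable factors is left open. In Section 7 we return to the matrix \eqref{eq:CM}. We show in Theorem \ref{thm:exotic} that its Kac-Moody algebra and the three-point loop algebra together generate a simple lattice of a different kind. So the condition on $H$ in Section 4 and the third factor in Section 6 are both needed.

\section{Lattices and the three-point loop algebra}

The field $\F$ is algebraically closed of characteristic zero. Dimensions are taken over $\F$ unless we say otherwise.

\begin{definition}\rm
A {\it Laurent Lie algebra} is a Lie algebra $H$ with a decreasing family of subspaces $H^k$ $(k\in\Z)$ such that
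$$[H^j,H^k]\subseteq H^{j+k},\qquad b_k:=\dim H^k/H^{k+1}<\infty,\qquad H=\bigcup_k H^k=\varprojlim_k H/H^k.$$
We give $H$ the topology in which the $H^k$ are a basis of neighborhoods of $0$. We call $H$ {\it balanced} if the sums $\sum_{k=1}^m(b_k-b_{-k})$, $m\geq 1$, are bounded above.
\end{definition}

A finite product of Laurent Lie algebras is one too, with the product filtration, and it is balanced if its factors are. A graded Lie algebra $\mathfrak a=\bigoplus_{k\in\Z}\mathfrak a_k$ with finite-dimensional components has two completions,
$$\widehat{\mathfrak a}=\bigoplus_{k<0}\mathfrak a_k\oplus\prod_{k\geq0}\mathfrak a_k,\qquad\qquad
\check{\mathfrak a}=\prod_{k\leq 0}\mathfrak a_k\oplus\bigoplus_{k>0}\mathfrak a_k,$$
filtered by $\widehat{\mathfrak a}^{\,j}=\prod_{k\geq j}\mathfrak a_k$ and $\check{\mathfrak a}^{\,j}=\prod_{k\leq -j}\mathfrak a_k$.

\begin{definition}\rm
A subspace $L\subseteq H$ is {\it discrete} if $L\cap H^0$ is finite-dimensional, and {\it cocompact} if $H/(L+H^0)$ is finite-dimensional. A {\it lattice} is a discrete cocompact subalgebra. A lattice in $H_1\times\cdots\times H_n$ is {\it irreducible} if its projection to each $H_i$ is injective. Two subspaces are {\it commensurable} if their intersection has finite codimension in both.
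\end{definition}

These notions depend only on the topology of $H$. We use the words discrete and cocompact in the same way for subspaces of a finite product of finite-dimensional vector spaces over Laurent series fields. Part (i) of the next lemma is the analogue of Riemann's inequality.

\begin{lemma}\label{lem:riemann}
Let $L$ be a discrete cocompact subspace of $H$, and set $c=\dim H/(L+H^0)$.
\begin{itemize}
\item[(i)] If a subspace $M$ contains $H^0$ with finite codimension, then
$$\dim M/H^0-c\ \leq\ \dim (L\cap M)\ \leq\ \dim M/H^0+\dim (L\cap H^0).$$
\item[(ii)] If $H=H_1\times H_2$ and $j\in\Z$, then the projection of $L\cap(H_1\times H_2^j)$ to $H_1$ is discrete and cocompact.
\end{itemize}
\end{lemma}

\pf The map $L\cap M\to M/H^0$ has kernel $L\cap H^0$, and its cokernel embeds in $H/(L+H^0)$. This gives (i). In (ii), let $\Gamma$ be the projection and $N=H_1^0\times H_2^j$. Then $\Gamma\cap H_1^0$ is the image of $L\cap N$, and $H_1/(\Gamma+H_1^0)$ embeds in $H/(L+N)$. Both are finite-dimensional because $N$ is commensurable with $H^0$. \qed

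\medskip
Let $K=\F((t))$. We say that $H$ is of {\it loop type} if it is a finite-dimensional central simple Lie algebra over $K$. We filter it by $H^k=t^k\Lambda$, where $\Lambda$ is the $\F[[t]]$-span of a basis whose structure constants lie in $\F[[t]]$. We say that $H$ is of {\it Witt type} if $H=K\frac{d}{dt}$, with $H^k=t^{k+1}\F[[t]]\frac{d}{dt}$. In both cases $b_k$ is independent of $k$, so $H$ is balanced.

\begin{definition}\rm
Let $X$ be a smooth connected projective curve with function field $E$, and let $U=X\setminus\{p_1,\dots,p_n\}$ for distinct points $p_i$, $n\geq1$. A {\it current algebra} on $U$ is a Lie algebra $M$ over $\OO(U)$, finitely generated and torsion-free as a module, such that $E\otimes_{\OO(U)}M$ is central simple over $E$. A {\it Krichever-Novikov algebra} on $U$ is either a current algebra on $U$ or the algebra $\Der\OO(U)$ of vector fields.
\end{definition}

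The completion of such an algebra $M$ at $p_i$ is $H_i=E_{p_i}\otimes_{\OO(U)}M$, where $E_{p_i}$ is the completion of $E$. It is of loop type or Witt type. By the Riemann-Roch theorem, $M$ is an irreducible lattice in $H_1\times\cdots\times H_n$. The derived algebra of an affine Kac-Moody algebra, modulo its center, is a current algebra on $\mathbb P^1\setminus\{0,\infty\}$ \cite[Chs.~7, 8]{K}, so its completions are of loop type.

\begin{example}\rm
The equitable basis $x,y,z$ for $\sltwo$ satisfies $[x,y]=2x+2y$ and the cyclic permutations of this relation. Hence
$$\mathfrak b_0=\F y+\F z,\qquad \mathfrak b_1=\F z+\F x,\qquad \mathfrak b_\infty=\F x+\F y$$
are Borel subalgebras. Let $M$ be the three-point loop algebra, and let $H_p$ be its completion at $p\in\{0,1,\infty\}$. Let $I_p\subseteq H_p$ consist of the power series with constant term in $\mathfrak b_p$. The map $\sltwo\to\bigoplus_p\sltwo/\mathfrak b_p$ records the coordinates in the equitable basis, so it is bijective. Together with partial fractions this gives
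$$H_0\times H_1\times H_\infty=M\oplus(I_0\times I_1\times I_\infty).$$
\end{example}

\section{Kac-Moody algebras of indefinite type}

Let $\mathcal A$ be an indecomposable generalized Cartan matrix of indefinite type and size $r$; necessarily $r\geq2$. We write $\g$ for the derived algebra of $\g(\mathcal A)$ modulo its center, with Chevalley generators $e_i,f_i,h_i$ and triangular decomposition $\g=\n^-\oplus\h\oplus\n^+$. It is graded by the root lattice $Q=\bigoplus_i\Z\alpha_i$. We write $\Delta_+$ for the set of positive roots and $\mult\beta=\dim\g_\beta=\dim \g_{-\beta}$.

By \cite[Thm.~4.3]{K}, applied to the transpose of $\mathcal A$, there is $d\in\h$ such that every $\alpha_i(d)$ is a positive integer. Fix $d$ and set $\deg\beta=\beta(d)$. The eigenspaces $\g_k$ of $\ad d$ give a $\Z$-grading with finite-dimensional components and $\g_0=\h$. The completions $\gp$ and $\gm$ are balanced, and their topologies do not depend on $d$.

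\begin{lemma}\label{lem:km}
\begin{itemize}
\item[(i)] If $\beta\in\Delta_+$ and $0\neq u\in\g_{-\beta}$, then $[e_i,u]\neq0$ for some $i$.
\item[(ii)] The Lie algebra $\g$ is simple.
\item[(iii)] Let $P$ be a proper subspace of $\F\otimes Q$. There is $\varepsilon>0$ such that, for all large $m$, at least $\varepsilon m^2$ positive roots of degree at most $m$ lie outside $P$.
\end{itemize}
\end{lemma}

\pf Part (i) follows from \cite[Lemma 1.5]{K}. For (ii), note that every ideal is $\Z$-graded, since $d\in\g$. By (i) and its counterpart for the $f_i$, a nonzero ideal meets $\h$ nontrivially. It then contains some pair $e_i,f_i$, and it contains all of them because $\mathcal A$ is indecomposable.

For (iii), the open cone $\{v\in\mathbb R^r\mid v>0,\ \mathcal Av<0\}$ is nonempty \cite[Thm.~4.3]{K}, and its integral points are roots \cite[Lemma 5.3]{K}. The number of these with degree at most $m$ is asymptotic to a positive multiple of $m^r$. Only $O(m^{r-1})$ of them lie in $P$. \qed

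\medskip
Order $Q$ first by degree and then lexicographically. This total order is compatible with addition. A nonzero $u\in\gp$ is a sum $\sum_\beta u_\beta$ with $u_\beta\in\g_\beta$, and there is a least $\beta$ with $u_\beta\neq0$. We call that component the {\it initial term} $\ini(u)$. For a subspace $M\subseteq\gp$, let $\ini(M)\subseteq\g$ be the span of the initial terms of its elements. The following facts will be used without comment.
\begin{itemize}
\item Every nonzero $Q$-homogeneous element of $\ini(M)$ is an initial term of an element of $M$.
\item If $M$ is finite-dimensional, then $\dim\ini(M)=\dim M$.
\item If $[\ini(u),\ini(v)]\neq0$, then it equals $\ini([u,v])$.
\item If $\ini(M)=\g$, then $M$ is dense in $\gp$.
\end{itemize}

\begin{lemma}\label{lem:topsimple}
The algebras $\gp$ and $\gm$, and those of loop type and Witt type, have no nonzero proper closed ideals.
\end{lemma}

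\pf If $I$ is a nonzero ideal of $\gp$, then $\ini(I)$ is a nonzero ideal of $\g$, so $I$ is dense. The same reasoning applies to $\gm$, and to the Witt type, since $\F[t,t^{-1}]\frac d{dt}$ is simple. If $I$ is a nonzero ideal in $H$ of loop type, then $KI=H$, so $I\supseteq[H,I]=[H,KI]=H$. \qed

\medskip
Suppose now that $\mathcal A$ is symmetrizable. Then $\g$ has a nondegenerate invariant symmetric form, which pairs $\g_\beta$ with $\g_{-\beta}$. Define $h_\beta\in\h$ by $(h_\beta,s)=\beta(s)$ for $s\in\h$. By \cite[Thm.~2.2]{K},
\begin{equation}\label{eq:pair}
[u,v]=(u,v)\,h_\beta\qquad\quad (u\in\g_\beta,\ v\in\g_{-\beta}).
\end{equation}
For a root $\beta$ we have $h_\beta\neq0$, because $\beta(d)\neq0$. The map $\beta\mapsto h_\beta$ extends to a linear map from $\F\otimes Q$ onto $\h$.

\begin{lemma}\label{lem:cofinite}
If $\mathcal A$ is symmetrizable, then $\g$ has no proper graded subalgebra of finite codimension.
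\end{lemma}

\pf Let $\mathfrak c$ be a graded subalgebra of finite codimension. It contains $\g_k$ for large $|k|$, and $\mathfrak c^\perp$ is a finite-dimensional graded $\mathfrak c$-submodule of $\g$. So each element of $\mathfrak c^\perp$ commutes with $\g_k$ for all large $|k|$. The elements of $\g$ with this property form an ideal. This ideal does not contain $d$, so it is zero. Thus $\mathfrak c^\perp=0$ and $\mathfrak c=\g$. \qed

\section{Lattices with a factor of indefinite type}

In this section $\mathcal A$ is symmetrizable, $H$ is any balanced Laurent Lie algebra, and $L$ is an irreducible lattice in $\gp\times H$. We will prove that $L$ is a copy of $\g$. We do not assume that either projection of $L$ is dense.

Identify $L$ with its projection to $\gp$. Let $L^j$ consist of the elements of $L$ whose second component lies in $H^j$, and set
$$L(a,j)=L^j\cap\gp^{\,a},\qquad\qquad \ell_k=\dim L^k/L^{k+1}.$$
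Then $\ell_k\leq b_k=\dim H^k/H^{k+1}$. The spaces $L(a,j)$ are finite-dimensional, and $\bigcap_jL^j=0$ because $L$ embeds in $H$. Therefore
\begin{equation}\label{eq:vanish}
\text{for each $a$ we have $L(a,j)=0$ for all large $j$.}
\end{equation}
The $Q$-graded subspaces $G^j=\ini(L^j)$ of $\g$ decrease with $j$ and satisfy $[G^j,G^k]\subseteq G^{j+k}$.

\begin{definition}\rm
For $\beta\in\Delta_+$ and $m\geq0$, set
$$p_m(\beta)=\dim\big(G^{-m}\cap\g_\beta\big),\qquad\quad q_m(\beta)=\mult\beta-\dim\big(G^{m}\cap\g_{-\beta}\big).$$
\end{definition}

Thus $p_m$ counts the positive initial terms that we gain by allowing a pole of order $m$ in $H$, and $q_m$ counts the negative initial terms that we lose by requiring a zero of order $m$. We first estimate their totals. Sums over $\beta$ are taken over $\Delta_+$.

\begin{lemma}\label{lem:totals}
There is a constant $C$ such that for all $m\geq0$,
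$$\sum_\beta p_m(\beta)\ \geq\ \sum_{k=1}^m b_{-k}-C,\qquad\qquad \sum_\beta q_m(\beta)\ \leq\ \sum_{k=0}^{m-1}\ell_k+C.$$
\end{lemma}

\pf The first sum is $\dim L(1,-m)$, which is at least $\dim L(0,-m)-\dim\h$. Lemma \ref{lem:riemann}\,(i) now gives the first inequality. For $a>0$,
\begin{eqnarray*}
\sum_{\deg\beta\leq a}\big(\mult\beta-q_m(\beta)\big)&=&\dim L(-a,m)-\dim L(0,m)\\
&\geq&\dim L(-a,0)-\sum_{k=0}^{m-1}\ell_k-\dim L(0,0).
\end{eqnarray*}
By Lemma \ref{lem:riemann}\,(i), $\dim L(-a,0)\geq\sum_{\deg\beta\leq a}\mult\beta-c$. Substitute this and let $a$ tend to infinity. \qed

\medskip
Next we compare $p$ and $q$ one root at a time. Set $V=G^0\cap\h$.

\begin{lemma}\label{lem:local}
For $\beta\in\Delta_+$ and $m\geq0$ the following hold.
\begin{itemize}
\item[(i)] $G^1\cap\h=0$;
\item[(ii)] $p_m(\beta)\leq q_{m+1}(\beta)$;
\item[(iii)] if $h_\beta\notin V$, then $p_m(\beta)\leq q_m(\beta)$.
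\end{itemize}
\end{lemma}

\pf (i) Suppose that $w\in L^1$ has initial term $s\in\h$, $s\neq0$. By Lemma \ref{lem:totals}, $q_0(\gamma)=0$ for all but finitely many $\gamma\in\Delta_+$. By Lemma \ref{lem:km}\,(iii), $\gamma(s)\neq0$ for infinitely many $\gamma$. Choose $\gamma$ with both properties, and choose $u\in L^0$ with $\ini(u)\in\g_{-\gamma}$. Then $(\ad w)^ju$ has initial term $(-\gamma(s))^j\ini(u)\neq0$, and it lies in $L(-\deg\gamma,j)$. This contradicts \eqref{eq:vanish}.

(ii) Let $u\in G^{-m}\cap\g_\beta$ and $v\in G^{m+1}\cap\g_{-\beta}$. By \eqref{eq:pair} and (i), $(u,v)h_\beta\in G^1\cap\h=0$. So these two subspaces are orthogonal, and their dimensions add up to at most $\mult\beta$.

(iii) Argue as in (ii) with $v\in G^m\cap\g_{-\beta}$. Now $(u,v)h_\beta\in V$, which again forces $(u,v)=0$. \qed

\medskip
Since $H$ is balanced, Lemma \ref{lem:totals} gives a constant $C'$ such that
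\begin{equation}\label{eq:key}
\sum_\beta\big(q_{m+1}(\beta)-p_m(\beta)\big)\ +\ \sum_{k=0}^m(b_k-\ell_k)\ \leq\ C'\qquad\quad(m\geq0).
\end{equation}
By Lemma \ref{lem:local}\,(ii), every term on the left is nonnegative. We draw two conclusions from this inequality.

\begin{proposition}\label{prop:dense}
We have $\ini(L)=\g$, so $L$ is dense in $\gp$. The closure $H'$ of the projection of $L$ to $H$ has finite codimension in $H$.
\end{proposition}

\pf The graded subalgebra $\ini(L)=\bigcup_jG^j$ contains a subspace of finite codimension in $\n^-$, because $\sum_\beta q_0(\beta)$ is finite. For fixed $\beta$ and large $m$ we have $p_m(\beta)=\dim(\ini(L)\cap\g_\beta)$, and $q_{m+1}(\beta)=\mult\beta$ by \eqref{eq:vanish}. So \eqref{eq:key} shows that $\ini(L)\cap\n^+$ has codimension at most $C'$ in $\n^+$. By Lemma \ref{lem:cofinite}, $\ini(L)=\g$.

By \eqref{eq:key}, the image of $L^0$ in $H^0/H^{m+1}$ has codimension at most $C'$ for every $m$. Hence its closure in $H^0$ has codimension at most $C'$. Also $H'+H^0$ has finite codimension in $H$, since $L$ is cocompact. \qed

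\begin{proposition}\label{prop:cartan}
We have $V=\h$.
\end{proposition}

\pf Assume $V\neq\h$, and let $\Omega=\{\beta\in\Delta_+\mid h_\beta\notin V\}$. By Lemma \ref{lem:local}\,(iii) and \eqref{eq:key},
$$\sum_{\beta\in\Omega}\big(q_{m+1}(\beta)-q_m(\beta)\big)\ \leq\ \sum_{\beta\in\Omega}\big(q_{m+1}(\beta)-p_m(\beta)\big)\ \leq\ C'.$$
Summing over $m$ and using Lemma \ref{lem:totals} for $q_0$, we obtain
\begin{equation}\label{eq:linear}
\sum_{\beta\in\Omega}q_m(\beta)\ \leq\ C'm+C.
\end{equation}

By Proposition \ref{prop:dense} there is $N\geq1$ such that every $e_i$ lies in $G^{-N}$. Suppose that $0\neq v\in G^m\cap\g_{-\beta}$. By Lemma \ref{lem:km}\,(i), at most $\deg\beta$ successive brackets with the $e_i$ carry $v$ to a nonzero element of $\h$. That element lies in $G^{m-N\deg\beta}$, so $m\leq N\deg\beta$ by Lemma \ref{lem:local}\,(i). In other words,
$$q_m(\beta)=\mult\beta\geq1\qquad\text{whenever}\quad\deg\beta<m/N.$$
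By Lemma \ref{lem:km}\,(iii), the left side of \eqref{eq:linear} therefore grows at least quadratically in $m$. This is impossible. \qed

\begin{theorem}\label{thm:rigid}
Let $\mathcal A$ be indecomposable, symmetrizable, and of indefinite type. Let $H$ be a balanced Laurent Lie algebra, and let $L$ be an irreducible lattice in $\gp\times H$. Then there are a topological automorphism $\varphi$ of $\gp$, and a topological isomorphism $\psi$ from $\gm$ onto a closed ideal of finite codimension in $H$, such that
$$L=\big\{\big(\varphi(u),\psi(u)\big)\ \big|\ u\in\g\big\}.$$
\end{theorem}

\pf By Proposition \ref{prop:cartan} there is $w\in L^0$ with $w\in d+\gp^{\,1}$. If $u\in\g_k$ with $k>0$, then $\exp(\ad u/k)$ maps $d+u+\gp^{\,k+1}$ into $d+\gp^{\,k+1}$. Apply this for $k=1,2,\dots$. The composites converge to an automorphism of $\gp$ that preserves the filtration and sends $w$ to $d$. We take $\varphi$ to be its inverse, and so we may assume that $d\in L^0$.

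Now $\ad d$ preserves each finite-dimensional space $L(a,j)$. Hence an element of $L(a,j)$ is annihilated by a nonzero polynomial in $\ad d$. So it has only finitely many nonzero components in the $\g_k$, and these lie in $L(a,j)$. Thus $L$ and all the $L^j$ are $\Z$-graded subspaces of $\g$. Since $L$ is dense in $\gp$, we have $L=\g$.

Each $L^j$ is graded, and it is cocompact in $\gp$ by Lemma \ref{lem:riemann}\,(ii). So it contains $\bigoplus_{k<a}\g_k$ for some $a$. Conversely, for any $a$ we have $L^j\subseteq\bigoplus_{k<a}\g_k$ for large $j$, by \eqref{eq:vanish}. Hence $H$ and $\gm$ induce the same topology on $\g$, and the second projection extends to a topological isomorphism $\psi:\gm\to H'$. By Proposition \ref{prop:dense}, $H/H'$ is a finite-dimensional $\g$-module. It is trivial because $\g$ is simple and infinite-dimensional. By continuity $[H',H]\subseteq H'$. \qed

\section{Connections with algebraic curves}

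We turn to factors of loop type and Witt type. As in \cite{O} and \cite{A}, we recover the curve from the ring of multipliers of the lattice. Let $K=K_1\times\cdots\times K_n$, where $K_i=\F((t_i))$. The first lemma is a form of the classical characterization of function fields (compare \cite{AW}).

\begin{lemma}\label{lem:curve}
Let $R$ be a unital subalgebra of $K$ that is discrete, cocompact, and an integral domain.
\begin{itemize}
\item[(i)] The fraction field $E$ of $R$ is the function field of a smooth projective curve $X$. The $K_i$ are the completions of $E$ at distinct points $p_1,\dots,p_n$, and $R$ has finite codimension in $\OO(X\setminus\{p_1,\dots,p_n\})$.
\item[(ii)] Let $W_i$ be a finite-dimensional $K_i$-space, and let $M$ be a discrete cocompact $R$-submodule of $W=\prod_iW_i$. Then $M$ is finitely generated, and $K_i\otimes_RM\cong W_i$ for each $i$.
\end{itemize}
\end{lemma}

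\pf By Lemma \ref{lem:riemann}\,(i), the elements of $R$ with poles of order at most $m$ form a space of dimension $nm+O(1)$. Those with no pole in $K_i$ form a subspace of dimension $(n-1)m+O(1)$. Since $\F$ is infinite, some $f\in R$ has a pole in every $K_i$. Each $K_i$ is then a finite extension of $K_0=\F((f^{-1}))$.

Let $M$ be as in (ii). Being cocompact, $M$ contains a $K_0$-basis of $W$. Let $M_0$ be the $\F[f]$-span of this basis and $W_0$ its $f^{-1}\F[[f^{-1}]]$-span. Then $W=M_0\oplus W_0$, so $M/M_0\cong M\cap W_0$ is finite-dimensional. Therefore $M$ is finitely generated over $\F[f]$, and
\begin{equation}\label{eq:basechange}
K_0\otimes_{\F[f]}M\cong W.
\end{equation}
Taking $M=R$, we see that $E$ is finite over $\F(f)$ and that $K_0\otimes_{\F(f)}E\cong K$. The left side is the product of the completions of $E$ at the poles of $f$. The ring of functions regular away from these poles is the integral closure of $R$, and this gives (i). Now \eqref{eq:basechange} gives (ii). \qed

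\medskip
To produce multipliers we use central polynomials. By a theorem of Formanek and Razmyslov (\cite{F}, \cite{Ra}), for each $N$ there is a multilinear associative polynomial with rational coefficients whose values on $N\times N$ matrices, over any field of characteristic zero, are scalar and not all zero.

\begin{lemma}\label{lem:central}
Let $H_1$ be of loop type over $K_1$, and let $\Gamma\subseteq H_1$ be a cocompact subalgebra. There is an associative polynomial $\Phi(u)$ in $\ad u$ and finitely many fixed operators $\ad\gamma$ $(\gamma\in\Gamma)$, linear in $u$, such that $\Phi(u)$ is a scalar for each $u\in H_1$, and the $K_1$-linear map $\Phi:H_1\to K_1$ is nonzero.
\end{lemma}

\pf The subalgebra $\Gamma$ spans $H_1$ over $K_1$. Since $H_1$ is central simple, the nonempty products of the operators $\ad\gamma$ span $\operatorname{End}_{K_1}H_1$. So a multilinear central polynomial $\chi$ for this matrix algebra has a nonzero value $\chi(r_1,\dots,r_s)$ on such products. Write $r_1=(\ad\gamma)r'$ and set $\Phi(u)=\chi\big((\ad u)r',r_2,\dots,r_s\big)$. \qed

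\begin{proposition}\label{prop:arith}
Let $L$ be an irreducible lattice in $H=H_1\times\cdots\times H_n$, where each $H_i$ is of loop type or Witt type over $K_i$. Then there is a Krichever-Novikov algebra on a curve with $n$ punctures whose completions are the $H_i$ and which is commensurable with $L$.
\end{proposition}

\pf Let $R=\{f\in K\mid fL\subseteq L\}$. A nonzero $u\in L$ has all its components nonzero, so $f\mapsto fu$ embeds $R$ in $L$. It follows that $R$ is discrete and projects injectively to $K_1$. In particular $R$ is a domain.

Suppose first that some factor, say $H_1$, is of loop type. Apply Lemma \ref{lem:central} to the projection of $L$, and use the same polynomial $\Phi$ on every factor. For $u\in L$ the operator $\Phi(u)$ preserves $L$. The scalars by which these operators act on $H_1$ form a cocompact subspace of $K_1$, so for some $u_0\in L$ the scalar is not in $\F$. For $0\neq v\in L$, the elements $v$ and $\Phi(u_0)v$ then commute and are linearly independent. An algebra of Witt type contains no such pair, so all the factors are of loop type.

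For $u\in L$, the operator $\Phi(u)$ commutes with $\ad L$ on $H_1$. It therefore does so on $L$, and on each $H_i$, since $L$ spans $H_i$ over $K_i$. So $\Phi(u)$ is a scalar on each $H_i$. For $u=u_0$ all these scalars are nonzero, by irreducibility. Thus $\Phi$ defines a $K$-linear surjection $H\to K$ with $\Phi(L)\subseteq R$, and $R$ is cocompact. Let $U$ be the punctured curve given by Lemma \ref{lem:curve}. By part (ii) of that lemma, $\OO(U)L$ is a current algebra on $U$ with completions $H_i$. It contains $L$ with finite codimension, because the quotient is a finitely generated torsion $R$-module.

Suppose now that all the factors are of Witt type, and write $u$ for the vector field $u\frac d{dt}$, so that $\ad u=u\frac d{dt}-u'$. A direct expansion gives the well-known identity
$$\ad u\,\ad[v,w]+\ad v\,\ad[w,u]+\ad w\,\ad[u,v]\ =\ -2\det\left[\begin{array}{ccc}u&v&w\\u'&v'&w'\\u''&v''&w''\end{array}\right].$$
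Fix linearly independent $v,w\in L$, and let $D(u)\in K$ be the right side, computed in each factor. Then $D(L)\subseteq R$. On each factor $D$ is a nonzero linear differential operator. So there are an integer $a$ and a nonzero polynomial $\pi$ such that $D(t^m)\in\pi(m)t^{m+a}+t^{m+a+1}\F[[t]]$ for all $m$. Solving term by term, we see that $D$ has finite-dimensional cokernel. As the poles of $D(H^0)$ have bounded order, $R$ is cocompact, and Lemma \ref{lem:curve} applies.

For $u,v\in L$ and $f\in R$ we have $u(f)v=[u,fv]-f[u,v]\in L$. So $u$ is a derivation of $R$, and it is the expansion at the points $p_i$ of a rational vector field on $X$. Now $L$ and $\Der\OO(U)$ are nonzero finitely generated $R$-submodules of the one-dimensional $E$-space $\Der E$. Hence they are commensurable. \qed

\medskip
We can now state the classification.

\begin{theorem}\label{thm:main}
Let $n\geq2$. Assume that each of $H_1,\dots,H_n$ is of loop type, of Witt type, or the completion of a Kac-Moody algebra with indecomposable symmetrizable Cartan matrix of indefinite type. Let $L$ be an irreducible lattice in $H_1\times\cdots\times H_n$. Then one of the following holds.
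\begin{itemize}
\item[(i)] The $H_i$ are the completions of a Krichever-Novikov algebra at the $n$ punctures of a curve, and $L$ is commensurable with that algebra.
\item[(ii)] We have $n=2$, and there are a Kac-Moody algebra $\g$ of indefinite type and topological isomorphisms $H_1\cong\gp$, $H_2\cong\gm$ that carry $L$ onto the diagonal copy of $\g$.
\end{itemize}
\end{theorem}

\pf If no factor is of indefinite type, use Proposition \ref{prop:arith}. Otherwise we may assume that $H_1=\gp$; the order of the factors is immaterial because the Chevalley involution interchanges $\gp$ and $\gm$. The product $H=H_2\times\cdots\times H_n$ is balanced, so Theorem \ref{thm:rigid} applies. The closed ideal $\psi(\gm)$ has finite codimension in $H$, so it meets each of $H_2,\dots,H_n$ nontrivially. By Lemma \ref{lem:topsimple} it contains them all. Thus $H\cong\gm$, and the same lemma gives $n=2$. \qed

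\medskip
Case (ii) does occur, since $\g$ meets $\gp^{\,0}\times\gm^{\,0}$ in $\h$, and the two together span $\gp\times\gm$. The assumption $n\geq2$ is needed, since $\n^-$ is a lattice in $\gp$.

\section{Lattices in three factors}

With three factors and dense projections, we need to know only one of the factors. The reason is that a third factor bounds the multiplicities. No invariant form is used in this section.

\begin{proposition}\label{prop:bounded}
Let $\mathfrak a=\bigoplus_k\mathfrak a_k$ be a graded Lie algebra with finite-dimensional components, and assume that some $d\in\mathfrak a_0$ acts on each $\mathfrak a_k$ as the scalar $k$. Let $H_2,H_3$ be Laurent Lie algebras. Suppose that a discrete subalgebra $L\subseteq\widehat{\mathfrak a}\times H_2\times H_3$ has dense projections to $\widehat{\mathfrak a}\times H_2$ and to $\widehat{\mathfrak a}\times H_3$. Then $\dim\mathfrak a_k$ is bounded for $k>0$.
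\end{proposition}

\pf By the first density assumption there is $w=(w_1,w_2,w_3)\in L$ with $w_1\in d+\widehat{\mathfrak a}^{\,1}$ and $w_2\in H_2^1$. Choose $a\geq0$ with $w_3\in H_3^{-a}$. For $m\geq0$ consider the finite-dimensional spaces
$$M_m=L\cap\big(\widehat{\mathfrak a}^{\,0}\times H_2^{-m}\times H_3^0\big),\qquad M_m'=L\cap\big(\widehat{\mathfrak a}^{\,0}\times H_2^{-m}\times H_3^{-a}\big).$$
Fix $k>0$. The operator $\Theta=\ad w-k$ maps $M_m$ to $M'_m$. Since $\ad w_2$ raises the filtration, $\ad w_2-k$ is injective on $H_2$. So the kernel of $\Theta$ on $M_m$ lies in $M_0$, and
$$\dim M'_m/\Theta M_m\ \leq\ C:=\dim M_0+\dim H_3^{-a}/H_3^0.$$
The constant $C$ depends on neither $k$ nor $m$.

By the second density assumption, $M_m$ maps onto $\widehat{\mathfrak a}^{\,0}/\widehat{\mathfrak a}^{\,k+1}$ for large $m$. Hence the endomorphism of this finite-dimensional space induced by $\ad w_1-k$ has cokernel of dimension at most $C$. Its kernel contains $\mathfrak a_k$, so $\dim\mathfrak a_k\leq C$. \qed

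\begin{proposition}\label{prop:oneloop}
Let $H_1$ be of loop type, and let $H$ be any Laurent Lie algebra. A lattice $L\subseteq H_1\times H$ that projects injectively to $H_1$ is isomorphic to a subalgebra of finite codimension in a current algebra.
\end{proposition}

\pf Identify $L$ with its projection to $H_1$, and define $L^j$ as in Section 4. By Lemma \ref{lem:riemann}\,(ii), each $L^j$ is discrete and cocompact in $H_1$. Apply Lemma \ref{lem:central} with $\Gamma=L^1$, and set
$$R=\{f\in K_1\mid fL\subseteq L\},\qquad\quad R_0=\{f\in R\mid fL^0\subseteq L^0\}.$$
Then $\Phi(L)\subseteq R$ and $\Phi(L^0)\subseteq R_0$. So $R_0$ is cocompact in $K_1$, and it is discrete because $L^0$ is. By Lemma \ref{lem:curve}, $R_0$ has finite codimension in a ring $B_0=\OO(X\setminus\{p\})$.

Choose $u\in L^1$ with $g=\Phi(u)\neq0$. Multiplication by $g$ is a linear combination of nonempty products of operators from $\ad L^1$, so $gL^j\subseteq L^{j+1}$. Given $f\in R$, we therefore have $g^mfu\in L^0$ for some $m$. Applying $\Phi$ gives $g^{m+1}f\in R_0$. So the ring $B=RB_0$ lies between the Dedekind domain $B_0$ and $B_0[g^{-1}]$, and hence $B=\OO(U)$ for an open set $U\subseteq X\setminus\{p\}$. Also $B$ is a finite $R$-module. By the Artin-Tate lemma $R$ is a finitely generated algebra, and $B$ is its integral closure.

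The functionals $\Phi\circ r$, where $r$ is a product of operators from $\ad L^1$, span the $K_1$-dual of $H_1$ and map $L$ into $R$. So $L$ embeds in $R^N$, where $N=\dim_{K_1}H_1$. Thus $L$ is a finitely generated $R$-module of rank at most $N$. As it spans $H_1$, we have $K_1\otimes_RL\cong H_1$. It follows that $BL$ is a current algebra on $U$ in which $L$ has finite codimension. \qed

\begin{theorem}\label{thm:three}
Let $\mathcal A$ be any indecomposable generalized Cartan matrix that is not of finite type. Let $H_1$ be the positive completion of the derived algebra of $\g(\mathcal A)$ modulo its center, and let $H_2,H_3$ be arbitrary Laurent Lie algebras. Suppose that an irreducible lattice $L\subseteq H_1\times H_2\times H_3$ has dense projections to $H_1\times H_2$ and $H_1\times H_3$. Then $\mathcal A$ is of affine type, and $L$ is isomorphic to a subalgebra of finite codimension in a current algebra on a curve.
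\end{theorem}

\pf If $\mathcal A$ were of indefinite type, the dimensions of the $\g_k$ would be unbounded by Lemma \ref{lem:km}\,(iii). This contradicts Proposition \ref{prop:bounded}. So $\mathcal A$ is affine, $H_1$ is of loop type, and Proposition \ref{prop:oneloop} applies. \qed

\medskip
The theorem also covers more than three factors, because $H_3$ may itself be a product.

\section{Connections with the equitable basis}

Let $\g$ now be the Kac-Moody algebra with Cartan matrix \eqref{eq:CM}. Its isotropic roots have multiplicity 1, and up to the Weyl group they come from three affine subalgebras \cite[\S7]{BT2}. Each of these subalgebras has a three-point version, while by Theorem \ref{thm:three} the algebra $\g$ has none. We finish by examining what happens if a third pole is adjoined to $\g$ anyway.

Let $e,f,h$ be the standard basis for $\sltwo$. Identify the subalgebra generated by $e_1,f_1,e_2,f_2$ with $(\sltwo\otimes\F[t,t^{-1}])\oplus\F c$ by
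$$e_1=e\otimes1,\quad f_1=f\otimes1,\quad e_2=f\otimes t,\quad f_2=e\otimes t^{-1},\quad c=h_1+h_2.$$
Normalize the form so that $(u\otimes t^m,v\otimes t^{-m})=\tr(uv)$. Since $\alpha_1(c)=\alpha_2(c)=0$ and $\alpha_3(c)\neq0$, the centralizer of $c$ in $\gp$ is
\begin{equation}\label{eq:centralizer}
\big(\sltwo\otimes\F((t))\big)\oplus\F c\oplus\F\partial,
\end{equation}
where $\partial\in\h$ acts as $t\frac d{dt}$.

\begin{definition}\rm
For $u\in\sltwo$ set $\xi_u=u\otimes(1-t)^{-1}\in\gp$. Let $T$ be the subalgebra of $\gp$ generated by $\g$ and the elements $\xi_u$.
\end{definition}

The algebra $T$ is finitely generated. It contains $\g$, and it contains the central extension of the three-point loop algebra by $\F c$. Let $W$ be the span of $\n^-$, $\h$, the $e_i$, and the $\xi_u$. Then $W$ generates $T$, and $W/\n^-$ is finite-dimensional.

\begin{lemma}\label{lem:stable}
We have $[\n^-,W]\subseteq W$.
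\end{lemma}

\pf Only the $\xi_u$ need attention. Let $\ev:\n^-\to\sltwo$ be the homomorphism obtained by killing $f_3$ and setting $t=1$. Then $(\xi_u,v)=\tr(u\ev(v))$ for all $v\in\n^-$. So for $v,v'\in\n^-$,
$$([\xi_u,v],v')=\tr\big(u\,[\ev(v),\ev(v')]\big)=(\xi_{[u,\ev(v)]},v').$$
Thus $[\xi_u,v]-\xi_{[u,\ev(v)]}$ is orthogonal to $\n^-$, which means that it lies in $\n^-\oplus\h$. \qed

\medskip
Following Weisfeiler \cite{W}, set $T^0=\n^-$, $T^{-1}=W$, and for $k\geq1$,
$$T^{-k-1}=T^{-k}+[W,T^{-k}],\qquad\quad T^k=\{v\in T^{k-1}\mid[W,v]\subseteq T^{k-1}\}.$$
Lemma \ref{lem:stable} and the Jacobi identity give $[T^j,T^k]\subseteq T^{j+k}$ by induction. For $k\geq1$, the space $T^{-k-1}/T^{-k}$ is a quotient of $(W/\n^-)\otimes(T^{-k}/T^{-k+1})$. For $k\geq0$, the space $T^k/T^{k+1}$ embeds in $\operatorname{Hom}(W/\n^-,T^{k-1}/T^k)$. So all these quotients are finite-dimensional. The intersection of the $T^k$ is an ideal of $T$ contained in $\n^-$, and it is zero because $\g$ is simple. Hence $T$ embeds in the Laurent Lie algebra $H=\varprojlim T/T^k$.

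\begin{theorem}\label{thm:exotic}
\begin{itemize}
\item[(i)] The algebra $T$ is an irreducible lattice in $\gp\times H$, and it is dense in each factor.
\item[(ii)] The algebra $T$ is simple.
\item[(iii)] The algebra $T$ is not isomorphic to $\g$.
\end{itemize}
\end{theorem}

\pf (i) We have $H/H^0=T/\n^-$ and $\gp=\n^-\oplus\gp^{\,0}$. So $\gp\times H$ is the direct sum of the diagonal copy of $T$ and $\gp^{\,0}\times H^0$. Density is clear.

(ii) Let $I$ be a nonzero ideal. Then $\ini(I)$ is a nonzero ideal of $\g$, so some $v\in I$ has initial term $f_1$. Say $v\in T^{-k}$ with $k\geq0$. The elements $[h\otimes t^{-m},v]$, $m\geq1$, are linearly independent and lie in $I\cap T^{-k}$. Since $T^{-k}/\n^-$ is finite-dimensional, $I\cap\n^-\neq0$. Hence $I$ contains $\g$, and then it contains the elements $[u\otimes1,\xi_{u'}]=\xi_{[u,u']}$. So $I=T$.

(iii) The subalgebra $\mathfrak t=\F h_1\oplus\F c$ is $\ad$-diagonalizable on $T$, because $T$ is generated by weight vectors for $\mathfrak t$. By the conjugacy theorem of Peterson and Kac \cite{PK}, every $\ad$-diagonalizable subalgebra of $\g$ is conjugate to a subalgebra of $\h$. So if $T\cong\g$, there is an $\ad$-diagonalizable $w\in T\setminus\mathfrak t$ that commutes with $\mathfrak t$. By \eqref{eq:centralizer},
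$$w=\lambda\partial+h\otimes\theta+\mu c\qquad\quad\big(\lambda,\mu\in\F,\ \theta\in\F((t))\big).$$
Modulo $\F c$, the element $(\ad w)^m\xi_h$ equals $h\otimes(\lambda t\frac d{dt})^m(1-t)^{-1}$. These elements span a finite-dimensional space only if $\lambda=0$. Then $(\ad w)^me_1=e\otimes(2\theta)^m$, and these span a finite-dimensional space only if $\theta\in\F$. So $w\in\mathfrak t$, a contradiction. \qed

\medskip
By Theorem \ref{thm:rigid}, the algebra $H$ is not balanced for any filtration that defines its topology. So that hypothesis cannot be removed, even for simple lattices with dense projections. The same example shows that Theorem \ref{thm:three} has no counterpart for two factors, even if the lattice $\g$ is allowed as an exception.

\end{document}
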